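\documentclass[amsmath,amssymb,pre]{revtex4}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cum}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\bar P}
\newcommand{\bX}{\bar X}
\newcommand{\bY}{\bar Y}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\sech}{\operatorname{sech}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Many-time statistics of power, timing and phase fluctuations in mode locked lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the many-time fluctuation statistics of a passively mode locked laser from the noisy Haus master equation, in the thermodynamic limit where the noise background holds a finite share of the power. Dispersion and fast nonlinearity are arbitrary, and no Gibbs distribution is assumed. We prove that a linearly stable pulse survives for a time that is stretched exponential in the number of modes, that the overall, pulse and cw powers converge to a stationary Gaussian process, and that the pulse timing and phase converge to independent Brownian motions. One linear operator determines all of these limits. Under the soliton condition we obtain the exact stability boundary, the covariance matrix and both diffusion constants in closed form, for every ratio of dispersion to filtering. Without dispersion the power spectra are also given in closed form.
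\end{abstract}
\maketitle

\section{Introduction}

The pulse in a passively mode locked laser shares the cavity with a noise-generated cw background. The background is weak at each point, but it fills the cavity, takes a finite fraction of the power, and competes with the pulse for the gain. Statistical light-mode dynamics (SLD) treats this competition non-perturbatively and identifies the onset of mode locking as a first order phase transition \cite{GF,GGF04}. The thermodynamics has been solved for the Haus master equation \cite{haus} under the soliton condition, where the steady state is a Gibbs distribution \cite{parabolic}, and by a gain balance argument away from it \cite{nongibbs}. Recently the coexistence of a soliton and a Gaussian background in the Gibbs distribution was established mathematically \cite{FOOT,FHT}.

Fluctuations about this steady state were studied by Basis and Gat \cite{BG}, who calculated the covariance matrix of the overall, pulse and cw powers. They pointed out two limitations of their result. It concerns a coarse-grained model in which the pulse is a single degree of freedom, and it gives only single-time statistics, so that spectra and jitter are out of its reach. Their method also requires a Gibbs distribution.

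Many-time statistics are usually calculated by projecting the noise on a few pulse parameters \cite{HM,sun}, or on the eigenmodes of the linearized pulse equation \cite{WCM}. The closest work to the present one is that of Katz, Gat and Fischer \cite{KGF}. They included the background in a perturbative theory of soliton lasers with weak dissipative terms, and found oscillating autocorrelations and enhanced phase diffusion. On the mathematical side, there are theorems on the Brownian motion of interfaces \cite{funaki,BDP}, on the long-time tracking of noisy patterns \cite{maclaurin,vanwinden}, and on static Gaussian fluctuations about a soliton that holds all the power \cite{SS}. In these theorems the background does not carry a finite share of the power that controls the pulse.

In this paper we remove all three restrictions of Ref.\ \cite{BG}. We work with the master equation itself, obtain the joint law of the powers as functions of time, and do not use an invariant measure. In contrast with Ref.\ \cite{KGF}, the dissipative terms need not be weak, the field is not truncated to a few parameters, and the limit is proved with error bounds. The only small parameter is the ratio of the pulse width to the cavity length. The main observation is that the gain responds to the background as if it were a second pulse, with a profile in wavenumber space, driven by its own white noise.

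The model and the operator that expresses this observation are defined in Sec.\ \ref{sec:model}. Section \ref{sec:main} states the limit theorem and evaluates its covariances, spectra and diffusion constants. Section \ref{sec:concl} contains the conclusions, and the theorem is proved in Appendix \ref{app:proof}.

\section{The master equation model of passive mode locking}\label{sec:model}

The cavity is a circle of length $N$, represented by $I=[-N/2,N/2)$, and we put $\eps=N^{-1/2}$. The field obeys
\begin{equation}\label{eq:haus}
\partial_t\psi=(1+i\beta)\partial_x^2\psi+\mathcal N(\psi)+g(P)\psi+\eps\zeta\ ,\qquad P=\int_I|\psi|^2dx\ .
\end{equation}
Here $\beta$ is the ratio of dispersion to filtering, and $g$ is the saturated net gain, a real $C^2$ function. The real and imaginary parts of $\zeta$ are independent space-time white noises of intensity $T$. The fast nonlinearity is $\mathcal N(\psi)=n(|\psi|^2)\psi$, where $n$ is any complex $C^2$ function with $n(0)=0$. Haus's equation has linear $n$; quintic terms and absorber saturation are also allowed. The scaling of the noise gives the pulse and the background comparable powers as $N\to\infty$.

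A mode locked state consists of a net loss $\mu>0$, a frequency $\Omega$, and a nonzero even profile $Q$ on the line, exponentially decaying together with $Q'$, such that
\begin{equation}\label{eq:steady}
(1+i\beta)Q''+\mathcal N(Q)=(\mu+i\Omega)Q\ ,\qquad g(\bP)=-\mu\ ,\qquad \bP=\bY+\bX\ .
\end{equation}
The pulse power is $\bY=\int|Q|^2$, and $\bX=T/(2\sqrt\mu)$ is the power that the noise builds up against the loss $\mu$. These are the gain balance conditions of Ref.\ \cite{nongibbs}. We choose units in which $\mu=1$, so that $\bX=T/2$ and $N$ measures the cavity in pulse widths. We assume that the gain saturates, $k=-g'(\bP)>0$. The gain elasticity is $\eta=k\bP$, and the relative pulse power is $\bar y=\bY/\bP$.

Complex functions are regarded as real vectors, with $\ip ff'$-type products defined by $\ip{f}{f'}=\operatorname{Re}\int f^*f'$. Let $A=(1+i\beta)\partial_x^2-1-i\Omega$, and let $V$ be the real-linear derivative of $\mathcal N$ at $Q$, which is $O(|Q|^2)$. The background is represented by its amplitude spectrum
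\begin{equation}
\rho(\kappa)=\sqrt{\frac{T}{2\pi(1+\kappa^2)}}\ ,\qquad \int\rho^2d\kappa=\bX\ .
\end{equation}
A perturbation of the laser is a pair $U=(v,r)$ in $\mathcal H=L^2(\mathbb R;\mathbb C)\oplus L^2(\mathbb R;\mathbb R)$, where $v(x)$ perturbs $Q$ and $r(\kappa)$ perturbs $\rho$. With
\begin{equation}
e_Y=(Q,0)\ ,\qquad e_X=(0,\rho)\ ,\qquad e_P=e_Y+e_X\ ,
\end{equation}
the first order change of the power $j=P,Y,X$ is $2\ip{e_j}{U}$. The central object of the theory is the operator
\begin{equation}\label{eq:M}
MU=M_0U+(Vv,0)-2k\ip{e_P}{U}e_P\ ,\qquad M_0U=\bigl(Av,\,-2(1+\kappa^2)r\bigr)\ .
\end{equation}
Phase and translation symmetry give it the zero modes $E_\theta=(iQ,0)$ and $E_\xi=(-Q',0)$, which are orthogonal to the $e_j$. Linear stability of the state means the following.

\medskip\noindent
(S) \emph{The only spectrum of $M$ in $\operatorname{Re}\lambda\ge0$ is the isolated eigenvalue $0$, of algebraic multiplicity two.}
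\medskip

Under (S) there are unique null vectors $\Phi_\theta,\Phi_\xi$ of the adjoint $M^*$ with $\ip{\Phi_i}{E_j}=\delta_{ij}$. Since $M$ commutes with $x\to-x$, the vector $\Phi_\theta$ is even and $\Phi_\xi$ is odd, and they are orthogonal. Condition (S) is decided exactly for soliton lasers in Sec.\ \ref{sec:cov}.

To define the observables, fix $0<\delta\le1/100$ and set
\begin{equation}
\Lambda=N^\delta\ ,\qquad t_*=\exp(\Lambda^{1/2})\ .
\end{equation}
When the pulse is at $\xi$, the pulse power $Y$ is the power in the window $|x-\xi|\le\Lambda$. For $0<a\le1$, the cw power $X_a$ is the power in the part of the arc $0\le x-\xi<aN$ outside this window. Thus $P=Y+X_1$.

The laser is started with a pulse on top of its background,
\begin{equation}\label{eq:init}
\psi(\cdot,0)=z_0+\Per(Q+v_0)\ ,\qquad |v_0(x)|\le\eps\Lambda e^{-\sigma|x|}\ .
\end{equation}
Here $\Per f(x)=\sum_jf(x+jN)$, the field $z_0$ has the stationary law of $\partial_tz=Az+\eps\zeta$, and $v_0$ is any continuous deterministic function obeying the bound. The constant $\sigma>0$ is fixed so that $Q,Q'=O(e^{-2\sigma|x|})$ and $\sigma^2(1+\beta^2)\le1/8$.

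\section{Fluctuation statistics of the power observables}\label{sec:main}

\subsection{The many-time distribution}

\begin{theorem}\label{thm}
Assume (S), and fix finitely many values of $a$, including $a=1$. The solution of Eqs.\ (\ref{eq:haus}) and (\ref{eq:init}) can be realized together with a continuous phase $\theta(t)$ and position $\xi(t)$ so that the following statements hold as $N\to\infty$, for any observation times $t_N\in[\Lambda,t_*/2]$.

(i) With probability at least $1-e^{-c_0\Lambda}$, where $c_0>0$, the solution exists up to $t_*$, and
\begin{equation}
|\psi(x+\xi(t),t)-e^{i\theta(t)}Q(x)|\le\eps\Lambda^3\qquad(x\in I,\ 0\le t\le t_*)\ .
\end{equation}

(ii) The process $\sqrt N\,(P-\bP,\ Y-\bY,\ X_a-a\bX)(t_N+t)$ converges in law, in the uniform topology on bounded intervals of $t\ge0$, to a centered stationary Gaussian process $(\hat P,\hat Y,\hat X_a)$. Writing $\hat X=\hat X_1$, its covariances are
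\begin{equation}\label{eq:cov}
\cum{\hat\imath(t)\,\hat\jmath(0)}=4T\int_0^\infty\ip{e^{(t+s)M^*}e_i}{e^{sM^*}e_j}\,ds\qquad(t\ge0,\ i,j\in\{P,Y,X\})\ .
\end{equation}
The differences $\hat X_a-a\hat X$ are independent of $(\hat Y,\hat X)$, and their covariance is $(\min(a,a')-aa')\,C_{\rm cw}(t)$, with
\begin{equation}\label{eq:ccw}
C_{\rm cw}(t)=\int\frac{d\kappa}{2\pi}\frac{T^2e^{-2(1+\kappa^2)|t|}}{(1+\kappa^2)^2}\ ,\qquad C_{\rm cw}(0)=\bX^2\ .
\end{equation}

(iii) There are constants $\Omega_N=\Omega+O(N^{-2/3})$ such that, for any time scale $\tau_N\to\infty$ with $\tau_N\le t_*/2$, the process
\begin{equation}
\sqrt{N/\tau_N}\,\bigl(\theta(t_N+s\tau_N)-\theta(t_N)-\Omega_N\tau_Ns,\ \ \xi(t_N+s\tau_N)-\xi(t_N)\bigr)\ ,\qquad0\le s\le1\ ,
\end{equation}
converges in law to a pair of independent Brownian motions with variances $D_\theta s$ and $D_\xi s$, where
\begin{equation}\label{eq:D}
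D_\theta=T\|\Phi_\theta\|^2\ ,\qquad D_\xi=T\|\Phi_\xi\|^2\ .
\end{equation}
\end{theorem}

In effect, the nonlinear laser fluctuates like the linear system
\begin{equation}\label{eq:OU}
\partial_tU=MU+\sqrt T\,\dot{\mathcal B}\ ,
\end{equation}
where $\dot{\mathcal B}$ is unit white noise on $\mathcal H$. The second component of this noise is not a projection of $\zeta$. It describes the beating of $\zeta$ with the background, which becomes Gaussian and independent of the noise at the pulse as $N\to\infty$.

Part (iii) includes the scale $\tau_N=N$, on which the phase is randomized, and the scale $\tau_N=N^3$, on which the pulse wanders around the cavity. Part (i) fixes $\theta$ and $\xi$ to within $O(\eps\Lambda^3)$, so for $\tau_N\gg\Lambda^6$ the result does not depend on how they are defined. The theorem applies to stable and metastable pulses alike.

\subsection{The covariance matrix in the mode locked phase}\label{sec:cov}

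We now impose the soliton condition $n(s)=(1+i\beta)\alpha s$, with $\alpha>0$ and arbitrary $\beta$. Then $Q=\sqrt{2/\alpha}\,\sech x$, $\Omega=\beta$ and $\bY=4/\alpha$. Hence $\bar y(1-\bar y)=2/\gamma$ with $\gamma=\alpha\bP^2/T$, in agreement with Ref.\ \cite{parabolic}.

Let $L$ act as $L_+=-\partial_x^2+1-6\sech^2x$ on $\operatorname{Re}v$ and as $L_-=-\partial_x^2+1-2\sech^2x$ on $\operatorname{Im}v$. Define the self-adjoint operators $H_0=L\oplus2(1+\kappa^2)$ and $H=H_0+2ke_P\ip{e_P}{\cdot}$, and the skew operator $\mathcal J(v,r)=(iv,0)$. Since $A+V=-(1+i\beta)L$ and $\mathcal Je_P=E_\theta$,
\begin{equation}\label{eq:MH}
M=-(1+\beta\mathcal J)H+2k\beta E_\theta\ip{e_P}{\cdot}\ .
\end{equation}

The operator $H_0$ has the single negative eigenvalue $-3$ and the kernel $\mathcal K=\operatorname{span}(E_\theta,E_\xi)$, and the rest of its spectrum is $[1,\infty)$. Inverses below are taken on $\mathcal K^\perp$. From $L_+(Q+xQ')=-2Q$ we get
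\begin{equation}\label{eq:G0}
G_Y\equiv2\ip{e_Y}{H_0^{-1}e_Y}=-\bY/2\ ,\qquad G_X\equiv2\ip{e_X}{H_0^{-1}e_X}=\bX/2\ .
\end{equation}

We claim that \emph{condition (S) holds if and only if}
\begin{equation}\label{eq:Delta}
\Delta\equiv k(\bY-\bX)-2=\eta(2\bar y-1)-2>0\ .
\end{equation}
The argument is of Vakhitov--Kolokolov type \cite{VK}. As $k$ grows from zero the eigenvalues of $H$ on $\mathcal K^\perp$ can only rise, and $H$ is singular there exactly when $1+k(G_Y+G_X)=-\Delta/2$ vanishes. Thus $H$ is positive definite on $\mathcal K^\perp$ if and only if $\Delta>0$.

Along solutions of $\partial_tU=MU$, Eq.\ (\ref{eq:MH}) gives $\partial_t\ip{U}{HU}=-2\|HU\|^2$. Positivity therefore implies exponential decay modulo $\mathcal K$, which is (S). Conversely, under (S) this nonincreasing quantity tends to zero, so $H\ge0$. Moreover $HU=0$ implies $MU\in\mathcal K$, which under (S) forces $U\in\mathcal K$. This proves the claim.

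The theorem also applies off the soliton condition. For $n(s)=\alpha_cs$ with complex $\alpha_c$, the pulse is the chirped profile $Q_0\sech^{1+i\vartheta}(Bx)$ \cite{PS}, where
\[
(1+i\beta)B^2(1+i\vartheta)^2=1+i\Omega\ ,\qquad(1+i\beta)B^2(1+i\vartheta)(2+i\vartheta)=\alpha_cQ_0^2\ .
\]
It depends continuously on $(\beta,\alpha_c)$ near the soliton condition. A small relatively bounded perturbation of the sectorial operator $M$ preserves the spectral gap and the rank of the spectral projection near zero \cite{kato}, and the two zero modes persist by symmetry. Hence (S) holds on an open set of parameters containing all the soliton lasers with $\Delta>0$.

To find the single-time covariances, put $w_j(s)=e^{sM^*}e_j$, which stays in $\mathcal K^\perp$. By Eq.\ (\ref{eq:MH}), $\partial_sw_j=-H(1-\beta\mathcal J)w_j$, so that $\partial_s\ip{w_i}{H^{-1}w_j}=-2\ip{w_i}{w_j}$. Equation (\ref{eq:cov}) at $t=0$ and the rank-one inversion formula give
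\begin{equation}\label{eq:static}
\cum{\hat\imath\,\hat\jmath}=2T\ip{e_i}{H^{-1}e_j}=T\Bigl(G_i\delta_{ij}-\frac{kG_iG_j}{1+k(G_Y+G_X)}\Bigr)\qquad(i,j\in\{Y,X\})\ .
\end{equation}
The complete matrix follows from $\hat P=\hat Y+\hat X$ and Eq.\ (\ref{eq:ccw}), and is shown in Table \ref{tab:cov}.

\begin{table}[ht]
\begin{tabular}{c|ccc}
$\Delta\cum{\cdot\,,\cdot}$&$\hat P$&$\hat Y$&$\hat X_{a'}$\\[1mm]\hline
$\hat P$&\quad$2\bX(\bY-\bX)$\quad&$2\bX\bY$&$-2a'\bX^2$\\[1mm]
$\hat Y$&&\quad$\bX\bY(k\bX+2)$\quad&$-a'k\bX^2\bY$\\[1mm]
$\hat X_a$&&&\quad$\bX^2\bigl(\Delta\min(a,a')+aa'k\bX\bigr)$
\end{tabular}
\caption{\label{tab:cov}Single-time covariances of the master equation under the soliton condition. Physical values are obtained by dividing the entries by $N\Delta$. They do not depend on $\beta$.}
\end{table}

The pulse power is positively correlated with the overall power and negatively correlated with the cw power. Disjoint arcs of relative lengths $a$ and $a'$ have the positive covariance $aa'k\bX^3/\Delta$. These three sign rules were found in the coarse-grained model and expected to hold more widely \cite{BG}. The table proves them for all stable soliton lasers.

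\subsection{Fluctuation-dissipation relations and power spectra}

When $\beta=0$ we have $M=-H$, and the covariance function (\ref{eq:cov}) is $2T\ip{e_i}{H^{-1}e^{-H|t|}e_j}$. Its Fourier transform obeys the frequency-resolved fluctuation-dissipation relation
\begin{equation}\label{eq:fdt}
S_{ij}(\nu)=\frac{2T}{\nu}\operatorname{Im}\Bigl(G_i\delta_{ij}-\frac{kG_iG_j}{1+k(G_Y+G_X)}\Bigr)\Big|_{\lambda=-i\nu}\qquad(i,j\in\{Y,X\})\ .
\end{equation}
Here $G_j(\lambda)=2\ip{e_j}{(H_0+\lambda)^{-1}e_j}$ is the susceptibility of the power $j$ to a modulation of the gain. In particular the spectrum of the overall power is
\begin{equation}\label{eq:SP}
S_{PP}(\nu)=\frac{2T}{\nu}\,\frac{\operatorname{Im}(G_Y+G_X)}{|1+k(G_Y+G_X)|^2}\bigg|_{\lambda=-i\nu}\ .
\end{equation}
The susceptibilities are evaluated in Appendix \ref{app:G}, with the result
\begin{equation}\label{eq:G}
G_X(\lambda)=\frac{\bX}{1+\frac\lambda2+\sqrt{1+\frac\lambda2}}\ ,\qquad
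G_Y(\lambda)=\frac{\bY}{4(\lambda-3)}\Bigl[6+\frac{\lambda}{\sqrt{1+\lambda}}\,\psi_1\Bigl(\frac{1+\sqrt{1+\lambda}}2\Bigr)\Bigr]\ ,
\end{equation}
where $\psi_1$ is the trigamma function. They reduce to Eq.\ (\ref{eq:G0}) at $\lambda=0$. The branch cut of $G_Y$ comes from the continuum of pulse shape deformations, which no theory with finitely many pulse parameters contains.

For $\beta=0$ each autocorrelation is a positive superposition of decaying exponentials. Thus, under the soliton condition, oscillations like those of Ref.\ \cite{KGF} require dispersion, although dispersion leaves Table \ref{tab:cov} unchanged.

\subsection{Timing and phase jitter}

Under the soliton condition the equation $M^*\Phi=0$ reads
\[
H(1-\beta\mathcal J)\Phi=2k\beta\ip{E_\theta}{\Phi}e_P\ .
\]
We have $H^{-1}e_P=\Delta^{-1}\bigl(Q+xQ',-\rho/(1+\kappa^2)\bigr)$ and $\|Q'\|^2=\bY/3$. With $w=k\bY/\Delta$, the normalized solutions are
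\begin{equation}
\Phi_\xi=-\frac3{\bY}\bigl((1+i\beta)Q',\,0\bigr)\ ,\qquad
\Phi_\theta=\frac1{\bY}\Bigl(\frac{2\beta w(Q+xQ')+i(1+\beta^2(1-w))Q}{1-i\beta},\ -\frac{2\beta w\rho}{1+\kappa^2}\Bigr)\ .
\end{equation}
Using $\|Q+xQ'\|^2=\bY(\pi^2+12)/36$ and $\int\rho^2(1+\kappa^2)^{-2}d\kappa=3\bX/8$, Eq.\ (\ref{eq:D}) becomes
\begin{align}
D_\xi&=\frac{3T}{\bY}(1+\beta^2)\ ,\\
D_\theta&=\frac T{\bY}\Bigl[\frac{(1+\beta^2(1-w))^2+\frac19(\pi^2+12)\beta^2w^2}{1+\beta^2}+\frac32\beta^2w^2\frac{\bX}{\bY}\Bigr]\ .\label{eq:Dtheta}
\end{align}
These formulas hold for every $\beta$. The timing jitter is the sum of a direct term and a filtered Gordon--Haus term, as in Ref.\ \cite{HM}, and it has no explicit dependence on the background or the gain elasticity.

The phase jitter depends on both, and diverges at the stability boundary when $\beta\ne0$. For a stiff gain and negligible background $w\to1$, and $D_\theta$ stays bounded as $\beta\to\infty$. With a background, even an infinitely stiff gain leaves
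\[
D_\theta\sim\frac{T\beta^2}{\bY}\,\frac{\bX(\bX+\frac32\bY)}{(\bY-\bX)^2}\qquad(\beta\to\infty)\ .
\]
The reason is that clamping $P$ forces the pulse to absorb the power fluctuations of the background, which the Kerr effect converts to phase. An enhancement of phase diffusion by the background was first found in Ref.\ \cite{KGF}; Eq.\ (\ref{eq:Dtheta}) gives its exact size at any strength of dissipation.

\subsection{Fluctuations in the cw phase}

The cw state has $Q=0$ and $\bP=\bX$. There are no zero modes, and $M$ is the direct sum of $A$ and a negative definite operator. The proof of parts (i) and (ii) applies with $\Omega=\theta=\xi=0$, and with $\Pi=1$ and $\omega=c=0$ in Appendix \ref{app:proof}. For every $\beta$ and $n$, the spectrum is then Eq.\ (\ref{eq:SP}) with $G_Y=0$, and $\cum{\hat P^2}=2\bX^2/(2+k\bX)$.

\section{Conclusions}\label{sec:concl}

We have shown that the fluctuations of a long mode locked laser are governed by the linear equation (\ref{eq:OU}), in which the pulse and the background enter on an equal footing. This extends the single-time covariance matrix of the coarse-grained model to the full time dependence in the master equation, includes timing and phase, and covers lasers with no known Gibbs distribution.

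The result has three limitations. First, far from the soliton condition the stability condition (S) has to be checked for the laser at hand. Second, the limit is taken at fixed parameters, so it does not describe the immediate neighborhood of the stability boundary. Third, the theorem concerns the steady state reached from the initial data (\ref{eq:init}) and maintained up to $t_*$. It says nothing about self-starting, and we have not proved the corresponding fluctuation theorem for the Gibbs distribution itself, a question raised in Ref.\ \cite{FHT}.

\appendix
\section{Proof of the limit theorem}\label{app:proof}

We construct the solution in the frame of the pulse. The use of a moving frame, in which white noise remains white, is standard for stochastic waves; see for example Ref.\ \cite{BH}. The additional difficulty here is that the background is $O(\eps)$ pointwise but $O(1)$ in $L^2$. We handle it with the auxiliary variable $r$ and a norm with two levels.

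Throughout, $N$ is large, and constants $C$ do not depend on $N$ or on time. Functions on the circle are identified with periodic functions on the line. The kernel $s_t$ of $e^{tA}$ is a complex Gaussian, and our choice of $\sigma$ gives
\begin{equation}\label{eq:kernel}
\|e^{\sigma|x|}\partial_x^js_t\|_{L^1}\le Ct^{-j/2}e^{-t/2}\quad(j=0,1)\ ,\qquad\|e^{\sigma|x|}s_t\|_{L^2}\le Ct^{-1/4}e^{-t/2}\ .
\end{equation}

\subsection{The free background}

Let $\tilde\zeta$ have the law of $\zeta$, and let $z$ be the stationary solution of $\partial_tz=Az+\eps\tilde\zeta$ on the circle. Its Fourier modes $\kappa\in2\pi\mathbb Z/N$ are independent Ornstein--Uhlenbeck processes with variances $\eps^2T/(1+\kappa^2)$.

Let $J$ run over the arcs $J_a=[0,aN)$ and their mirror images, with $J_1$ identified with $I$. Put $(\mathcal D_1,\mathcal D_2,\mathcal D_3)=(1,-i,\partial_x)$ and $K(s)=2\int\rho^2e^{-2(1+\kappa^2)s}d\kappa$, and define
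\begin{equation}
\chi_J(t)=\int_J|z(t)|^2-\frac{|J|}N\bX\ ,\qquad
\Gamma_j^J(t,s)=2\ip{1_Jz(t)}{e^{sA}\mathcal D_jz(t-s)}-\delta_{j1}\frac{|J|}NK(s)\ .
\end{equation}
Let $\mathcal G[t_0,t_1]$ be the event that, for all $t\in[t_0,t_1]$ and all $J$ and $j$,
\begin{equation}\label{eq:good}
\|z(t)\|_\infty\le\eps\Lambda\ ,\qquad|\chi_J(t)|\le\eps\Lambda\ ,\qquad\int_0^{t-t_0}e^{s/2}|\Gamma_j^J(t,s)|\,ds\le\eps\Lambda\ .
\end{equation}
It depends only on $z$ during $[t_0,t_1]$, and it implies the same event for every subinterval.

\begin{lemma}\label{lem:good}
The event $\mathcal G[0,t_*]$ has probability at least $1-e^{-c_0\Lambda}$.
\end{lemma}

\emph{Proof.} The field $z(t)$ equals $e^{sA}z(t-s)$ plus an independent term. The mean of $2\ip{1_Jz(t)}{e^{sA}\mathcal D_jz(t-s)}$ therefore vanishes for $j=2,3$, and for $j=1$ it is $|J|/N$ times a Riemann sum for $K(s)$. The summand is monotone in $|\kappa|$, so $|\mathbb E\Gamma_j^J|\le C\eps^2e^{-2s}$. Similarly $|\mathbb E\chi_J|\le C\eps^2$.

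Let $f,f'$ be jointly Gaussian fields, each homogeneous, with mode variances $n_\kappa,n'_\kappa$. The variance of a Gaussian quadratic form is at most twice its squared Hilbert--Schmidt norm, so H\"older's inequality for Schatten norms gives
\[
\operatorname{Var}\ip{1_Jf}{f'}\le C\Bigl(\sum n_\kappa^2\Bigr)^{1/2}\Bigl(\sum n_\kappa'^2\Bigr)^{1/2}\ .
\]
The mode variances of $e^{sA}\mathcal D_jz$ are at most $C\eps^2e^{-2(1+\kappa^2)s}$. Taking an increment between times $t$ and $t'$ multiplies a mode variance by at most $C(|t-t'|(1+\kappa^2))^{1/4}$. It follows that $\Gamma_j^J(t,s)$ has standard deviation at most $C\eps(1+s^{-1/4})e^{-s}$, and that its increments in $t$ obey this bound with an extra factor $|t-t'|^{1/8}$. The same holds for $\chi_J$ without the factors involving $s$. The field $z$ has standard deviation $O(\eps)$, and its increments have standard deviation at most $C\eps(|x-x'|^{1/2}+|t-t'|^{1/4})$.

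For polynomials of degree at most two in Gaussian variables, the $L^p$ norm is at most $p-1$ times the $L^2$ norm when $p\ge2$ \cite{janson}. Dyadic chaining then shows, for $p\ge16$, that the suprema of $|z|$ over a unit square and of $|\chi_J|$ over a unit time interval have $L^p$ norms at most $Cp\eps$. The same is true of $\int_0^\infty e^{s/2}\sup_t|\Gamma_j^J(t,s)|ds$, by chaining at fixed $s$ and Minkowski's inequality. Markov's inequality with $p=\Lambda/(eC)$ bounds the probability of exceeding $\eps\Lambda$ by $e^{-\Lambda/(eC)}$. A union bound over $O(Nt_*)$ cells completes the proof. $\square$

\subsection{Linear estimates}

Introduce the weight and the norm
\begin{equation}
m(x)=e^{-\sigma|x|}+\eps^{3/2}e^{-\sigma\operatorname{dist}(x,I)}\ ,\qquad\|U\|_m=\|v/m\|_\infty+\|r\|_2\ .
\end{equation}
We use the properties
\begin{equation}\label{eq:m}
m(x+y)\le e^{\sigma|y|}m(x)\ ,\qquad\|m\|_2\le C\ ,\qquad\|m\|_1\le C\eps^{-1/2}\ ,\qquad
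m\ge\eps^{3/2}\ \text{ and }\ \Per m-m\le C\eps^{3/2}\ \text{ on }I\ .
\end{equation}
Let $\Pi=1-E_\theta\ip{\Phi_\theta}{\cdot}-E_\xi\ip{\Phi_\xi}{\cdot}$, which commutes with $M$, and put $M'=M-(1-\Pi)$.

\begin{lemma}\label{lem:lin}
There is $0<\lambda_0\le1/8$, independent of $N$, such that
\[
\|e^{tM'}U\|_m\le Ce^{-2\lambda_0t}\|U\|_m\ ,\qquad\|e^{tM'}(\partial_xv,0)\|_m\le C(1+t^{-1/2})e^{-2\lambda_0t}\|(v,0)\|_m\ .
\]
Moreover $|\ip{\Phi_j}{U}|+|\ip{\Phi_j}{(\partial_xv,0)}|\le C\|U\|_m$.
\end{lemma}

\emph{Proof.} The operator $M'$ is a bounded perturbation of $M_0$, so it generates an analytic semigroup on $\mathcal H$. By (S) its spectrum lies in the open left half plane. The growth bound of an analytic semigroup equals its spectral bound \cite{EN}, so $e^{tM'}$ decays exponentially on $\mathcal H$. Duhamel's formula and Eq.\ (\ref{eq:kernel}) give the derivative estimate in $\mathcal H$. Since $\|U\|_{\mathcal H}\le C\|U\|_m$, both bounds hold with the $\mathcal H$ norm on the left.

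To recover the weight, write
\[
e^{tM'}=e^{tM_0}+\int_0^te^{(t-s)M_0}(M'-M_0)e^{sM'}ds\ .
\]
The first term is controlled by Eqs.\ (\ref{eq:kernel}) and (\ref{eq:m}). The first component of $(M'-M_0)U$ has the form $e^{-\sigma|x|}f$ with $\|f\|_2\le C\|U\|_{\mathcal H}$. By the Cauchy--Schwarz inequality and Eq.\ (\ref{eq:kernel}),
\[
|e^{tA}(e^{-\sigma|\cdot|}f)|(x)\le Ct^{-1/4}e^{-t/2}e^{-\sigma|x|}\|f\|_2\ ,
\]
which controls the integral. The last assertion holds because $\Phi_j$ is in the domain of $M^*$, so its first component has a square integrable derivative. $\square$

\subsection{Equations in the frame of the pulse}

Write $\psi(x,t)=e^{i\theta}\tilde\psi(x-\xi,t)$ and $\zeta(x,t)=e^{i\theta}\tilde\zeta(x-\xi,t)$. Set $\dot\theta=\Omega+\omega$, $\dot\xi=c$ and $q=g(P)+1$. Equation (\ref{eq:haus}) becomes
\begin{equation}\label{eq:frame}
\partial_t\tilde\psi=A\tilde\psi+\mathcal N(\tilde\psi)+\mathcal D\tilde\psi+\eps\tilde\zeta\ ,\qquad\mathcal D=q-i\omega+c\,\partial_x\ .
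\end{equation}
For $t\ge t_0$ we seek a solution of the form
\begin{equation}
\tilde\psi=z+b+\Per(Q+v)\ ,\qquad b(t)=\int_{t_0}^te^{(t-s)A}\mathcal D(s)z(s)\,ds\ .
\end{equation}
Since $AQ+\mathcal N(Q)=0$, it is sufficient that $v$ solve, on the line,
\begin{equation}\label{eq:v}
\partial_tv=(A+V)v+Vz+\mathcal DQ+F\ ,\qquad
F=\bigl[1_I\mathcal N(\tilde\psi)-\mathcal N(Q)-V(v+z)\bigr]+\mathcal D(v+1_Ib)\ .
\end{equation}

Define $r$ by $\partial_tr=-2(1+\kappa^2)r+q\rho$ and $r(t_0)=0$. Then $2\ip\rho r=\int_{t_0}^tK(t-s)q(s)ds$, which is the main part of $2\ip zb$. With $U=(v,r)$ we have the exact identity
\begin{equation}\label{eq:P}
P-\bP=2\ip{e_P}U+h+R\ ,\qquad h=2\ip Qz+\chi_I\ ,
\end{equation}
where
\begin{equation}
R=\Bigl[\int_I(|\tilde\psi|^2-|z|^2)-\bY-2\ip Q{v+z}-2\ip{1_Iz}b\Bigr]+\int_0^{t-t_0}(q,\omega,c)(t-s)\cdot(\Gamma_1^I,\Gamma_2^I,\Gamma_3^I)(t,s)\,ds\ .
\end{equation}
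Put
\[
R'=g(\bP+2\ip{e_P}U+h+R)+1+k(2\ip{e_P}U+h)\ .
\]
The equations for $v$ and $r$ combine into $\partial_tU=MU+f-\omega E_\theta-cE_\xi$, with
\begin{equation}
f=f_0+(F,0)+R'e_P\ ,\qquad f_0=(Vz,0)-khe_P\ .
\end{equation}
We choose the motion of the frame so as to damp the zero modes, and arrive at a closed system for $W=(U,q,\omega,c)$:
\begin{equation}\label{eq:sys}
\begin{gathered}
U(t)=e^{(t-t_0)M'}U(t_0)+\int_{t_0}^te^{(t-s)M'}\Pi f(s)\,ds\ ,\\
q=-k(2\ip{e_P}U+h)+R'\ ,\qquad\omega=\ip{\Phi_\theta}{U+f}\ ,\qquad c=\ip{\Phi_\xi}{U+f}\ .
\end{gathered}
\end{equation}
Conversely, if $W$ solves this system with $r(t_0)=0$, then $r$ obeys its defining equation. Hence Eq.\ (\ref{eq:P}) holds, $q=g(P)+1$, and $\tilde\psi$ solves Eq.\ (\ref{eq:frame}).

\subsection{Control of the nonlinear terms}

Let $|W|=\|U\|_m+|q|+|\omega|+|c|$, and let $W^{\rm lin}$ denote the solution of Eqs.\ (\ref{eq:sys}) with $F$ and $R'$ set to zero.

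\begin{lemma}\label{lem:nl}
Suppose that $\mathcal G[t_0,t_1]$ holds, $\|U(t_0)\|_m\le\eps\Lambda$ and $r(t_0)=0$. Then Eqs.\ (\ref{eq:sys}) have a unique solution on $[t_0,t_1]$ with $\sup|W|\le\eps\Lambda^2$, and
\begin{equation}\label{eq:err}
\sup|W-W^{\rm lin}|\le C\eps^{3/2}\Lambda^6\ .
\end{equation}
If $W'$ is the solution started from $U=0$ at a later time $t_0'$, with the same $z$, then for $t\ge t_0'$
\begin{equation}\label{eq:forget}
|W(t)-W'(t)|\le C\eps\Lambda^2e^{-\lambda_0(t-t_0')}\ .
\end{equation}
\end{lemma}

\emph{Proof.} Work in the ball $\sup|W|\le\eps\Lambda^2$ of bounded measurable functions of time. We say that a term has Lipschitz constant $\ell$ if its values at time $t$, for two elements of the ball, differ by at most $C\ell\sup_{s\le t}e^{-\lambda_0(t-s)}|W(s)-W'(s)|$.

By Eqs.\ (\ref{eq:kernel}) and (\ref{eq:good}), $\|b\|_\infty\le C\eps^2\Lambda^3$, with Lipschitz constant $\eps\Lambda$. On $I$ write $\tilde\psi=Q+\varphi$, with
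\[
\varphi=v+z+u\ ,\qquad u=b+\Per(Q+v)-(Q+v)\ .
\]
By Eq.\ (\ref{eq:m}), $u$ obeys the same bounds on $I$ as $b$ does, and $|\varphi|\le C\eps\Lambda^2$.

The second derivative of $\mathcal N$ at $\psi$ is $O(|\psi|)$. The bracket in Eq.\ (\ref{eq:v}) therefore equals $Vu+O(|Q||\varphi|^2+|\varphi|^3)$ on $I$, with the corresponding bound on differences. Outside $I$ its weighted norm is exponentially small in $N$. Up to similar tails, the bracket in $R$ is
\[
2\ip{1_Iz}{v+u-b}+2\ip{1_IQ}u+\|1_I(v+u)\|_2^2\ .
\]
Finally $R'=-kR+O((2\ip{e_P}U+h+R)^2)$, and $|h|\le C\eps\Lambda$.

Equations (\ref{eq:good}) and (\ref{eq:m}) now give the following bounds, up to constant factors. The terms of $F$ are measured in the norm $\|\cdot/m\|_\infty$, with $\partial_x$ removed from $\mathcal D$, since Lemma \ref{lem:lin} absorbs it.
\begin{center}
\begin{tabular}{l|cc}
term&size&\quad Lipschitz constant\\\hline
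$Vu$ and $|Q||\varphi|^2$&$\eps^2\Lambda^4$&$\eps\Lambda^2$\\
$1_I|\varphi|^3$&$\eps^{3/2}\Lambda^6$&$\eps^{3/2}\Lambda^5$\\
$\mathcal D(v+1_Ib)$&$\eps^{3/2}\Lambda^5$&$\eps^{1/2}\Lambda^3$\\
$\ip{1_Iz}{v+u-b}$&$\eps^{3/2}\Lambda^3$&$\eps^{1/2}\Lambda$\\
$\ip{1_IQ}u$ and $\|1_I(v+u)\|_2^2$&$\eps^2\Lambda^6$&$\eps\Lambda^4$\\
the integral in $R$&$\eps^2\Lambda^3$&$\eps\Lambda$\\
$R'+kR$&$\eps^2\Lambda^4$&$\eps\Lambda^2$
\end{tabular}
\end{center}
The second and third rows use $m\ge\eps^{3/2}$ on $I$. The fourth uses $\|m\|_1\le C\eps^{-1/2}$ and the bound on $\Per m-m$. Every size is at most $\eps^{3/2}\Lambda^6$, and every Lipschitz constant is at most $\eps^{1/2}\Lambda^3$.

Given $W$ in the ball, compute $F$ and $R'$, then a new $U$ from the first line of Eqs.\ (\ref{eq:sys}), and then new $q,\omega,c$ from the second line using the new $U$. By Lemma \ref{lem:lin}, $|W^{\rm lin}|\le C\eps\Lambda$, and the result differs from $W^{\rm lin}$ by at most $C\eps^{3/2}\Lambda^6$. The map therefore preserves the ball. It is a contraction with constant $C\eps^{1/2}\Lambda^3$, and this gives the solution and Eq.\ (\ref{eq:err}).

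For Eq.\ (\ref{eq:forget}), extend $W'$ by zero to $[t_0,t_0')$, so that the memory integrals in $b$ and $R$ have the same form for both solutions. Let $d=\sup_{t_0\le t\le t_1}e^{\lambda_0(t-t_0')}|W(t)-W'(t)|$. Restarting the integral equation for $U$ at $t_0'$ gives $d\le C\eps\Lambda^2+C\eps^{1/2}\Lambda^3d$, and hence $d\le C\eps\Lambda^2$. $\square$

\medskip
We can now prove part (i). Take $t_0=0$, $U(0)=(v_0,0)$ and $\theta(0)=\xi(0)=0$. Apply Lemma \ref{lem:nl} up to $t_*$, or up to the first time at which a bound in Eq.\ (\ref{eq:good}) fails, and set $\omega=c=0$ afterwards. The construction is causal, so $\theta$ and $\xi$ are adapted. The noise $\zeta$ is obtained from $\tilde\zeta$ by an adapted isometry, so by L\'evy's characterization it is again white, and it is independent of the initial data.

Thus $\psi$ solves Eqs.\ (\ref{eq:haus}) and (\ref{eq:init}) up to the stopping time. The solution is pathwise unique, because the drift is locally Lipschitz on continuous functions. Lemma \ref{lem:good} and the bound on $\varphi$ give (i).

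\subsection{The Gaussian limit of the powers}

Let $U^{\rm st}(t)=\int_{-\infty}^te^{(t-s)M'}\Pi f_0(s)ds$. The difference $U^{\rm lin}-U^{\rm st}=e^{tM'}(U(0)-U^{\rm st}(0))$ is negligible for $t\ge\Lambda$. We expand the powers in the pulse window and in the arcs as in Eq.\ (\ref{eq:P}). The window contains a power $O(\eps^2\Lambda^5)$ of the perturbation $\varphi$, and $Q$ is $O(e^{-2\sigma\Lambda})$ outside it. With Eq.\ (\ref{eq:err}) we find, with probability tending to one and uniformly in $\Lambda\le t\le t_*$,
\begin{equation}\label{eq:lead}
\begin{aligned}
Y-\bY&=2\ip Qz+2\ip{e_Y}{U^{\rm st}}+O(\eps^{3/2}\Lambda^6)\ ,\\
X_a-a\bX&=\chi_{J_a}+2a\ip{e_X}{U^{\rm st}}+O(\eps^{3/2}\Lambda^6)\ .
\end{aligned}
\end{equation}
The errors are $o(\eps)$, and the leading terms are stationary. Since $e_j$ is orthogonal to the zero modes,
\[
\ip{e_j}{U^{\rm st}(t)}=\int_0^\infty\ip{e^{sM^*}e_j}{f_0(t-s)}\,ds\ ,
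\]
and the kernel $e^{sM^*}e_j$ decays exponentially.

Consider a finite linear combination of values of the leading terms, divided by $\eps$. It is the sum of an $O(\eps)$ constant, a linear form and a centered quadratic form in independent standard Gaussian variables $\gamma_l$. The quadratic form has operator norm $O(\eps)$, because every mode of $z$ has variance at most $\eps^2T$. After diagonalization the combination reads $\sum_l[\alpha_l\gamma_l+\beta_l(\gamma_l^2-1)]+O(\eps)$, with bounded variance and $\max|\beta_l|\to0$. Its characteristic function shows that it is asymptotically normal. Tightness follows from the increment bounds in the proof of Lemma \ref{lem:good}.

It remains to identify the covariance. That of $z/\eps$ is $\Per\Sigma$, where $\Sigma(\cdot,t)=e^{tA}(\frac T2e^{-|x|})$ for $t\ge0$ is the covariance of the stationary field $z_\infty$ on the line. By Eq.\ (\ref{eq:kernel}), $|\Sigma|\le Ce^{-\sigma|x|-t/2}$. Wick's formula and Parseval's identity give
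\begin{equation}
\eps^{-2}\operatorname{Cov}(\chi_{J_a}(t),\chi_{J_{a'}}(0))=\frac1N\int_{J_a}\!\int_{J_{a'}}|\Per\Sigma(x-x',t)|^2dx\,dx'\to\min(a,a')\,C_{\rm cw}(t)\ .
\end{equation}
The $\chi_J$ are uncorrelated with $z$. Since Eq.\ (\ref{eq:lead}) gives $X_a-aX_1=\chi_{J_a}-a\chi_I+o(\eps)$, the statement about $\hat X_a-a\hat X$ follows.

Let $r_\infty$ be the stationary solution of $\partial_tr=-2(1+\kappa^2)r+{}$white noise of intensity $T$, independent of $z_\infty$. The process $2\ip\rho{r_\infty}$ has covariance $C_{\rm cw}$, so it represents the limit of $\chi_I/\eps$. Then
\[
Z=(z_\infty,r_\infty)=\sqrt T\int_{-\infty}^te^{(t-s)M_0}d\mathcal B(s)\ ,
\]
and the limit of $f_0/\eps$ is $(M-M_0)Z$. By Duhamel's formula, the limit of Eq.\ (\ref{eq:lead}) for $j=Y,X$ is
\begin{equation}
\hat\jmath(t)=2\ip{e_j}{Z(t)}+2\int_0^\infty\ip{e^{sM^*}e_j}{(M-M_0)Z(t-s)}ds=2\sqrt T\int_{-\infty}^t\ip{e^{(t-s)M^*}e_j}{d\mathcal B(s)}\ .
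\end{equation}
The It\^o isometry gives Eq.\ (\ref{eq:cov}), and part (ii) is proved.

\subsection{The Brownian limit of timing and phase}

Put $\ell(t)=(\ip{\Phi_\theta}{f_0(t)},\ip{\Phi_\xi}{f_0(t)})$. This is the $(\omega,c)$ component of $W^{\rm lin}$ when the initial $U$ is zero. The bound (\ref{eq:err}) alone is too weak after integration over long times, so we show that the error averages out.

On $\mathcal G[t-\Lambda,t]$, let $\Theta(t)$ be the value of $(\omega,c)-\ell$ at time $t$ for the solution started from $U=0$ at time $t-\Lambda$. Off this event set $\Theta(t)=0$. The process $\Theta$ is stationary, is bounded by $C\eps^{3/2}\Lambda^6$, and depends only on $z$ during $[t-\Lambda,t]$. By Eq.\ (\ref{eq:forget}), on $\mathcal G[0,t_*]$ the actual frame velocities satisfy
\begin{equation}\label{eq:vel}
(\omega,c)(t)=\ell(t)+\Theta(t)+O(e^{-\lambda_0\Lambda})\qquad(\Lambda\le t\le t_*)\ .
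\end{equation}
The last term contributes $o(\eps)$ even when integrated up to $t_*$.

Define $\Omega_N=\Omega+\mathbb E(\ell_\theta+\Theta_\theta)$. Then $\Omega_N-\Omega=O(\eps^{3/2}\Lambda^6)=O(N^{-2/3})$. The reflection $x\to-x$ preserves the law of $z$ and the events $\mathcal G$, and reverses $c$. Hence $\mathbb E(\ell_\xi+\Theta_\xi)=0$.

The Markov semigroup of $z$ contracts the $l$th Wiener chaos by at least the factor $e^{-lt}$, and therefore contracts every centered square integrable function by $e^{-t}$ \cite{janson}. It follows that
\[
|\operatorname{Cov}(\Theta(t),\Theta(0))|\le C\eps^3\Lambda^{12}\min(1,e^{\Lambda-t})\ .
\]
The integral of $\Theta$ over any interval of length $\tau$ thus has variance at most $C\eps^3\Lambda^{13}\tau$. Decomposing initial segments into dyadic intervals, as in the Rademacher--Menshov inequality, we get for $1\le\tau\le t_*$
\begin{equation}
\mathbb E\sup_{t\le\tau}\Bigl|\int_0^t(\Theta-\mathbb E\Theta)\Bigr|^2\le C\eps^3\Lambda^{13}\tau(1+\log\tau)^2\le C\eps\Lambda^{14}\cdot\eps^2\tau\ .
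\end{equation}
Since $\eps\Lambda^{14}\to0$, only $\ell$ contributes to the limit in (iii).

A linear combination of increments of $(\eps^2\tau_N)^{-1/2}\int(\ell-\mathbb E\ell)dt$ is again a linear form plus a centered quadratic form. The map from $\tilde\zeta$ to $z$ has norm $O(\eps)$ on $L^2(dx\,dt)$, so the quadratic form has operator norm $O(\eps\tau_N^{-1/2})$, and asymptotic normality follows as before. The covariance function of $\ell/\eps$ is bounded by $Ce^{-|t|/2}$ and converges pointwise. With the $L^p$ bound for Gaussian polynomials, this gives tightness and convergence to a Brownian motion. Its covariance matrix is the time integral of the limiting covariance function.

Finally, $M^*\Phi_j=0$ shows that the limit of $\ell_j/\eps$ is
\begin{equation}
\ip{\Phi_j}{(M-M_0)Z}=-\ip{M_0^*\Phi_j}Z=\sqrt T\ip{\Phi_j}{\dot{\mathcal B}}-\frac d{dt}\ip{\Phi_j}Z\ .
\end{equation}
The last term is the derivative of a stationary process of finite variance, and does not contribute to the diffusion. The covariance matrix is therefore $T\ip{\Phi_i}{\Phi_j}$, which is diagonal by parity. This proves (iii). $\square$

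\section{Evaluation of the susceptibilities}\label{app:G}

The background susceptibility is the elementary integral
\[
G_X(\lambda)=\int\frac{d\kappa}{2\pi}\frac{T}{(1+\kappa^2)(1+\lambda/2+\kappa^2)}\ ,
\]
which gives the first of Eqs.\ (\ref{eq:G}).

For the pulse, $G_Y=\bY\ip{\sech}{(L_++\lambda)^{-1}\sech}$. The even bound state of $L_+$ is $\frac{\sqrt3}2\sech^2x$, and its squared overlap with $\sech x$ is $3\pi^2/16$. The continuum eigenfunctions, with eigenvalues $1+\kappa^2$, are
\[
\frac{e^{i\kappa x}(3\tanh^2x-3i\kappa\tanh x-1-\kappa^2)}{\sqrt{2\pi(1+\kappa^2)(4+\kappa^2)}}\ ,
\]
and the integral of the numerator against $\sech x$ is $\frac\pi2(1+\kappa^2)\sech(\pi\kappa/2)$. Hence
\begin{equation}
\frac{G_Y(\lambda)}{\bY}=\frac{3\pi^2}{16(\lambda-3)}+\frac\pi8\int\frac{(1+\kappa^2)\sech^2(\pi\kappa/2)}{(4+\kappa^2)(1+\lambda+\kappa^2)}\,d\kappa\ .
\end{equation}
The rational factor in the integrand equals
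\[
\frac1{\lambda-3}\Bigl[\frac{\lambda}{1+\lambda+\kappa^2}-\frac3{4+\kappa^2}\Bigr]\ .
\]
The Fourier transform of $x/\sinh x$ is $\frac{\pi^2}2\sech^2(\pi\kappa/2)$, so for $\operatorname{Re}s>0$
\begin{equation}
\int\frac{\sech^2(\pi\kappa/2)}{s^2+\kappa^2}\,d\kappa=\frac4{\pi s}\int_0^\infty\frac{xe^{-sx}}{\sinh x}\,dx=\frac2{\pi s}\,\psi_1\Bigl(\frac{1+s}2\Bigr)\ .
\end{equation}
Taking $s=\sqrt{1+\lambda}$ and $s=2$, and using $\psi_1(3/2)=\pi^2/2-4$, gives the second of Eqs.\ (\ref{eq:G}).

\end{document}
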